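\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\agr}{\operatorname{gr}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mcj}{\mathcal{J}}
\newcommand{\mcl}{\mathcal{L}}
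\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Existence of Ulrich modules]{The existence problem for Ulrich modules\\ in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local ring of dimension two is shown to have an Ulrich module precisely when some semistable sheaf on the exceptional fiber of its blowup extends to the blowup. For an excellent domain it suffices that the maximal ideal cycle be numerically $0$-connected, and this is also necessary when the blowup has rational singularities. In general the existence of an Ulrich module is undecidable, even for Cohen-Macaulay rings. The method also gives an optimal substitute for Ulrich modules over every excellent local ring of dimension two, and a sharp form of the Length Conjecture in that dimension.
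\end{abstract}


\maketitle

\section{Introduction}
This paper addresses the question of which local rings of dimension two have Ulrich modules. Throughout, $(R,\fm,k)$ is a noetherian local ring of dimension two, with arbitrary residue field $k$. We write $B$ for the blowup of $\spec R$ at $\fm$, and $E=\proj(\agr_\fm R)$ for its exceptional fiber.

\begin{theorem}
\label{ithm:semistable}
The ring $R$ has an Ulrich module if and only if some semistable sheaf of dimension one on $E$ extends to $B$.
\end{theorem}

The terms are explained in Sections~\ref{se:models} and \ref{se:semistable}. Iyengar, Ma, and Walker \cite{IMW25} prove, for $k$ infinite and in any dimension, that an Ulrich module exists exactly when an \emph{Ulrich} sheaf on $E$ extends. Their main result is that this happens when $R$ is complete and equidimensional of dimension two and $E$ is geometrically reduced. Corollary~\ref{cor:reduced} recovers that existence statement, over any field and with ``reduced'' in place of ``geometrically reduced''.

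The next result allows $E$ to be nonreduced, and its hypothesis is a finite set of inequalities. When $R$ is an excellent domain, choose a resolution of singularities $Y\to\spec R$ on which $\fm\mco_Y=\mco_Y(-Z)$ is invertible. The \emph{maximal ideal cycle} $Z$ is \emph{$0$-connected} if $D\cdot(Z-D)\ge0$ for every divisor $D$ with $0\le D\le Z$.

\begin{theorem}
\label{ithm:numerical}
Let $R$ be an excellent domain. If $Z$ is $0$-connected, then $R$ has an Ulrich module, and it has one of rank two if in addition $k$ is infinite and $R$ has a dualizing complex. If $B$ has at worst rational singularities, then $R$ has an Ulrich module if and only if $Z$ is $0$-connected.
\end{theorem}

We deduce that an excellent ring has an Ulrich module if $E$ is generically reduced, if its multiplicity is at most three, or if it is a normal elliptic singularity; see Corollary~\ref{cor:classes}. Rings of dimension two without Ulrich modules were found by Yhee \cite{Yhee}, and Cohen-Macaulay ones by Iyengar, Ma, Walker, and Zhuang \cite{IMWZ}. The necessity in Theorem~\ref{ithm:numerical} extends their obstruction for regular blowups with $E$ irreducible and nonreduced. The following result says by how much existence can fail.

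\begin{theorem}
\label{ithm:bound}
Let $R$ be excellent, and $m$ a positive integer with $e(R)<(m+1)^2$. There is a nonzero maximal Cohen-Macaulay $R$-module $M$ with
\[
\nu_R(M)\ge \frac{m+1}{2m}\, e_R(M)\,.
\]
For each $m$ the constant is the best possible.
\end{theorem}

One would like a criterion as explicit as Theorem~\ref{ithm:numerical} that is valid for all rings. Example~\ref{ex:genus3} shows that no numerical condition on $Z$ will do, even for normal rings. In fact there is no effective criterion of any kind:

\begin{theorem}
\label{ithm:undecidable}
No algorithm decides, given a positively graded $\overline{\mathbb Q}$-algebra of dimension two by generators and relations, whether its completion has an Ulrich module. This remains so for domains, and for reduced Cohen-Macaulay rings.
\end{theorem}

We do not know whether the problem is decidable for normal rings, nor whether the constant in Theorem~\ref{ithm:bound} is optimal among Cohen-Macaulay rings.

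The existence theorems are proved by showing that a general extension of a very positive bundle by a very negative one has the required vanishing on the closed fiber. Extension classes always lift from that fiber, so completeness is not needed. Detecting semistability by such a vanishing goes back to Faltings \cite{Faltings}, and its reduction to Kronecker modules to \'Alvarez-C\'onsul and King \cite{AK}. On a resolution, the model for our vanishing result is the computation by Nagy and N\'emethi of the cohomology of generic line bundles \cite[Section~5.3]{NN}.

As an application, the length inequalities of \cite{IMW25} hold, in a sharper form, over all local rings of dimension two; see Theorem~\ref{thm:length}.

\section{Ulrich modules and sheaves on models}
\label{se:models}
In this section we fix notation and prove the lemma that turns sheaves into modules.

\subsection*{Ulrich modules}
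We write $\nu_R(M)$ for the minimal number of generators of a finitely generated module $M$, and $e_R(M)$ for its multiplicity. A nonzero maximal Cohen-Macaulay module has $\nu_R(M)\le e_R(M)$, and is \emph{Ulrich} if equality holds. If a parameter ideal $J$ is a reduction of $\fm$, equality means that $\fm M=JM$. These notions are unchanged by restriction of scalars along $R\to R/\fp$, when $\dim R/\fp=2$.

A finitely generated module $M$ has depth at least two exactly when it equals the module of sections of $\widetilde M$ over the punctured spectrum. In particular, if $R\subseteq S$ is a ring extension with $S/R$ of finite length, then every maximal Cohen-Macaulay $R$-module is an $S$-module.

\subsection*{Models}
A \emph{model} of $R$ is a projective $R$-scheme $X$ whose closed fiber $Z$ has dimension one and is a Cartier divisor. We set $\mco_X(1)=\fm\mco_X$, a globally generated line bundle. The blowup $B$ is a model, with $Z=E$. On a model $\hh^2$ vanishes on coherent sheaves, so $\hh^1$ is right exact. Euler characteristics of sheaves on $Z$ are computed over $k$.

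A coherent sheaf $\mcf$ on $X$ \emph{extends} a sheaf $\mcg$ on $Z$ if $\mcf(1)\to\mcf$ is injective and $\mcf|_Z\cong\mcg$. For instance, the strict transform on $B$ of a finitely generated module $N$ extends the sheaf $\mcg$ associated to $\agr_\fm N$. By \cite[Lemma~2.2]{IMWZ}, if $N$ is Ulrich then $\mcg(-1)$ is nonzero and has no cohomology.

The last assertion below is, for $X=B$, the case of dimension two of \cite[Theorem~3.1(2)]{IMW25}.

\begin{lemma}
\label{le:module}
Let $\mcf$ be a sheaf on a model $X$ that extends $\mcg$. Assume that
\[
\hh^1(\mcg)=0=\hh^0(\mcg(-1))\quad\text{and}\quad d:=\chi(\mcg)-\chi(\mcg(-1))>0\,.
\]
Set $M_n=\hh^0(X,\mcf(n))$ and $M=M_0$. Then $M$ is maximal Cohen-Macaulay, and
\[
\length(M/M_n)=n\chi(\mcg)+\tbinom n2d\quad(n\ge0),\qquad e_R(M)=d,\qquad \nu_R(M)\ge\chi(\mcg)\,.
\]
In particular, if $d>0$ and $\mcg(-1)$ has no cohomology, then $M$ is Ulrich.
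\end{lemma}

\begin{proof}
For $j\ge0$, global generation of $\mco_X(j)$ exhibits $\mcg(i+j)$ as a quotient, and $\mcg(i-j)$ as a subsheaf, of a sum of copies of $\mcg(i)$. Thus $\hh^1(\mcg(n))=0$ for $n\ge0$ and $\hh^0(\mcg(n))=0$ for $n<0$.

The second vanishing gives $M_n=M$ for $n<0$. The colimit of these modules is $\hh^0(X\setminus Z,\mcf)$, which is the module of sections of $\widetilde M$ over the punctured spectrum. Hence $M$ has depth at least two.

For $n\ge0$, right exactness gives $\hh^1(\mcf(n))\otimes_Rk=\hh^1(\mcg(n))=0$, so $\hh^1(\mcf(n))=0$. Therefore $M_n/M_{n+1}=\hh^0(\mcg(n))$, which has length $\chi(\mcg)+nd$. Summing gives the formula for the length. The module $\bigoplus_{n\ge0}M_n$ is finitely generated over the Rees algebra of $\fm$, by \cite[3.3]{EGA3}, so $e_R(M)=d$. Finally $\fm M\subseteq M_1$, whence $\nu_R(M)\ge\chi(\mcg)$.

If $\mcg(-1)$ has no cohomology, then $\hh^1(\mcg)=0$ by the first sentence of the proof, and $\chi(\mcg)=d$.
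\end{proof}

\section{Ulrich modules from semistable sheaves}
\label{se:semistable}
Let $\mcl$ be a line bundle on $B$ that is ample on $E$. For a coherent sheaf $\mcg$ on $E$ set $d_\mcl(\mcg)=\chi(\mcg\otimes\mcl)-\chi(\mcg)$. A sheaf $\mcg$ of dimension one is \emph{$\mcl$-semistable} if
\[
\chi(\mcg')\le\mu\, d_\mcl(\mcg')\quad\text{for all }\mcg'\subseteq\mcg,\quad\text{where }\mu=\chi(\mcg)/d_\mcl(\mcg)\,.
\]
Such a sheaf has no nonzero subsheaf of finite length. Here is a more precise form of Theorem~\ref{ithm:semistable}.

\begin{theorem}
\label{thm:semistable}
The following conditions are equivalent.
\begin{enumerate}
\item The ring $R$ has an Ulrich module.
\item For some finitely generated $R$-module $N$, the sheaf associated to $\agr_\fm N$ has dimension one and is $\mco_B(1)$-semistable.
\item For some $\mcl$, an $\mcl$-semistable sheaf on $E$ extends to a sheaf $\mcf$ on $B$.
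\end{enumerate}
In case {\rm(3)}, there is a vector bundle $\mcv$ on $B$, of constant rank, for which the module $\hh^0(B,\mcf\otimes\mcv)$ is Ulrich.
\end{theorem}

\subsection*{Kronecker modules}
The proof uses the following known fact.

\begin{lemma}
\label{le:king}
Let $P,Q$ be nonzero finite dimensional $k$-vector spaces and $\Theta$ a subspace of $\operatorname{Hom}_k(P,Q)$. Assume that
\[
\frac{\dim\Theta W}{\dim Q}\ge\frac{\dim W}{\dim P}\quad\text{for every subspace }W\subseteq P\,,
\]
where $\Theta W$ is the span of the images of $W$. Then for some $a,b\ge1$ an $a\times b$ matrix with entries in $\Theta$ defines an isomorphism $P^b\to Q^a$.
\end{lemma}

\begin{proof}
For $k$ algebraically closed this is King's criterion \cite{King} for the Kronecker quiver, combined with the theorem that semi-invariants are spanned by determinants \cite{DW}; see also \cite[Section~6]{AK}.

In general, let $k'/k$ be an extension of finite degree $s$. Identify $P\otimes k'$ with $P^s$ and $Q\otimes k'$ with $Q^s$, and filter both by partial sums. If $W\subseteq P^s$ has graded pieces $W_i$, those of $\Theta W$ contain the $\Theta W_i$. So the hypothesis holds over each $k'$, and hence over $\overline k$. The matrix obtained over $\overline k$ is defined over some $k'$, and an element of $\Theta\otimes k'$ acts as an $s\times s$ matrix with entries in $\Theta$.
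\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semistable}]
For (1)$\Rightarrow$(2), take $N$ Ulrich and let $\mcg$ be the associated sheaf. A subsheaf $\mcg'$ has $\hh^0(\mcg'(-1))=0$, so $\chi(\mcg')\le d_{\mco(1)}(\mcg')$, with equality for $\mcg'=\mcg$. For (2)$\Rightarrow$(3), use the strict transform.

Assume (3) and set $\mcg=\mcf|_E$. Replacing $\mcl$ by a power, we may choose a finite map $f\colon E\to\bbp^1_k$ with $f^*\mco(1)\cong\mcl|_E$. The sheaf $f_*\mcg$ is a sum of $\rho=d_\mcl(\mcg)$ line bundles, with degrees in an interval $[-c,c]$. Note that $|\mu|\le c+1$. Fix $n\ge2\rho(c+1)$ and set
\[
P=\hh^0(\mcg\otimes\mcl^n)\quad\text{and}\quad Q=\hh^1(\mcg\otimes\mcl^{-n})\,.
\]
The other cohomology groups of these two sheaves vanish, so $\dim P=\rho(n+\mu)$ and $\dim Q=\rho(n-\mu)$. Let $\Theta$ be the space of maps $P\to Q$ given by cup product with elements of $\hh^1(B,\mcl^{-2n})$.

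We verify the hypothesis of Lemma~\ref{le:king}. Given $W\subseteq P$, let $\mcg''$ be the cokernel of $W\otimes_k\mcl^{-n}|_E\to\mcg$, modulo its largest subsheaf of finite length. Let $\mcg'$ be the kernel of $\mcg\to\mcg''$. Then $W\subseteq\hh^0(\mcg'\otimes\mcl^n)$, and right exactness of $\hh^1$ gives
\[
Q/\Theta W\cong\hh^1(\mcg''\otimes\mcl^{-n})\,.
\]
Set $\rho'=d_\mcl(\mcg')$ and $\rho''=\rho-\rho'$. It suffices to prove that
\begin{equation}
\label{eq:bounds}
h^0(\mcg'\otimes\mcl^n)\le\rho'(n+\mu)\quad\text{and}\quad h^1(\mcg''\otimes\mcl^{-n})\le\rho''(n-\mu)\,,
\end{equation}
for then $\dim W/\dim P\le\rho'/\rho\le\dim\Theta W/\dim Q$.

If $\hh^1(\mcg'\otimes\mcl^n)=0$, the first inequality is semistability. Otherwise, $f_*(\mcg'\otimes\mcl^n)$ is a sum of $\rho'$ line bundles of degree at most $n+c$, one of which has no sections. In that case
\[
h^0(\mcg'\otimes\mcl^n)\le(\rho'-1)(n+c+1)\le\rho'(n-c-1)\le\rho'(n+\mu)\,.
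\]
Likewise, if $\hh^0(\mcg''\otimes\mcl^{-n})=0$, the second inequality is semistability. Otherwise, $f_*(\mcg''\otimes\mcl^{-n})$ is a sum of $\rho''$ line bundles of degree at least $-n-c$, one of which has no $\hh^1$, and the same estimate applies. This proves \eqref{eq:bounds}.

Lemma~\ref{le:king} now gives a matrix with entries in $\hh^1(B,\mcl^{-2n})$, that is, an extension
\[
0\longrightarrow(\mcl^{-n})^{\oplus a}\longrightarrow\mcv'\longrightarrow(\mcl^n)^{\oplus b}\longrightarrow0
\]
on $B$, whose tensor product with $\mcg$ has bijective connecting map $P^b\to Q^a$. Thus $\mcg\otimes\mcv'$ has no cohomology. Apply Lemma~\ref{le:module} to $\mcf\otimes\mcv$ with $\mcv=\mcv'(1)$.
\end{proof}

\begin{corollary}
\label{cor:reduced}
If $R$ is complete and equidimensional and $E$ is reduced, then some Ulrich module is locally free of constant rank on the punctured spectrum.
\end{corollary}

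\begin{proof}
The components $E_1,\dots,E_s$ of $E$ are all curves, by the hypotheses on $R$. The ideals of $E_1\cup\dots\cup E_i$ filter $\mco_E$ with factors $\mcg_i$ that are torsion-free of rank one on $E_i$. Choose $n$ so that $\chi(\mcg_i(n))>0$ for all $i$. Using a regular closed point of $E$ on each component, one finds a line bundle on $E$ whose degree on $E_i$ is $c\,\chi(\mcg_i(n))$, with $c>0$ independent of $i$. It lifts to a line bundle $\mcl$ on $B$, by \cite[Corollary~2.6]{IMW25}. The $\mcg_i(n)$ are $\mcl$-semistable with the same $\mu$, so $\mco_E(n)$ is $\mcl$-semistable. Take $\mcf=\mco_B(n)$ in Theorem~\ref{thm:semistable}.
\end{proof}

\section{Ulrich modules from resolutions of singularities}
\label{se:resolutions}
In this section we prove Theorems~\ref{ithm:numerical} and \ref{ithm:bound}. Unless stated otherwise, $R$ is an excellent domain. By Lipman \cite{Lipman78} it has a regular model $Y$ birational to $\spec R$; let $Z$ be its closed fiber.

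A \emph{cycle} is a divisor supported on $Z$. Intersection numbers are computed over $k$. The intersection form on cycles is negative definite \cite[Lemma~14.1]{Lipman69}, and $Z^2=-e(R)$. Let $K$ be the $\mathbb Q$-cycle such that $\chi(\mco_D)=-\frac12D\cdot(D+K)$ for all effective cycles $D$. If $R$ has a dualizing complex, the line bundle $\omega_Y$ has the same degree as $K$ on each component of $Z$.

\subsection*{General extensions}
For $0\le D\le Z$ set $\mcj_D=\mco_Y(D-Z)/\mco_Y(-Z)$. This ideal of $\mco_Z$ is a line bundle on $D$, and it is the annihilator of the ideal of $D$. For each component $C$ of $D$ there is an exact sequence
\begin{equation}
\label{eq:JD}
0\longrightarrow\mcj_{D-C}\longrightarrow\mcj_D\longrightarrow\mcj_D|_C\longrightarrow0\,.
\end{equation}

\begin{lemma}
\label{le:general}
Assume $k$ is infinite. Let $\mca,\mcb$ be line bundles on $Z$ and $a,b\ge1$. Suppose that for all $0<D\le Z$ and all components $C$ of $D$ one has
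\[
\hh^0(\mca\otimes\mcj_D|_C)=0=\hh^1(\mcb\otimes\mcj_D)\quad\text{and}\quad a\chi(\mca\otimes\mcj_D)+b\chi(\mcb\otimes\mcj_D)\le0\,.
\]
Then $\hh^0(\mce)=0$ for the middle term $\mce$ of a general extension of $\mcb^{\oplus b}$ by $\mca^{\oplus a}$.
\end{lemma}

\begin{proof}
By \eqref{eq:JD}, $\hh^0(\mca\otimes\mcj_D)=0$. An extension class $\xi$ is an $a\times b$ matrix with entries in $\hh^1(Z,\mca\otimes\mcb^{-1})$. The connecting map
\[
\delta_\xi\colon\hh^0(\mcb\otimes\mcj_D)^b\longrightarrow\hh^1(\mca\otimes\mcj_D)^a
\]
is linear in $\xi$, and has kernel $\hh^0(\mce\otimes\mcj_D)$ and cokernel $\hh^1(\mce\otimes\mcj_D)$. Take $\xi$ in the dense open set where $\delta_\xi$ has maximal rank for each of the finitely many $D$. Then
\begin{equation}
\label{eq:tangent}
\delta_\eta(\ker\delta_\xi)\subseteq\operatorname{im}\delta_\xi\quad\text{for every }\eta\,,
\end{equation}
since otherwise $\delta_\xi+t\delta_\eta$ would have larger rank for general $t\in k$.

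We show by induction on $D$ that $\hh^0(\mce\otimes\mcj_D)=0$; the case $D=Z$ is the assertion. Suppose $\sigma$ is a nonzero section, with image $s$ in $\hh^0(\mcb\otimes\mcj_D)^b$. If $s$ vanished on a component $C$ of $D$, then $\sigma|_C$ would lie in $\hh^0(\mca\otimes\mcj_D|_C)^a=0$. By \eqref{eq:JD}, $\sigma$ would then be a section of $\mce\otimes\mcj_{D-C}$, contrary to the induction hypothesis.

So $s$ is nonzero on every component of $D$. By Nakayama's lemma, the map
\[
s\colon(\mca\otimes\mcb^{-1})^{\oplus b}\longrightarrow\mca\otimes\mcj_D
\]
has cokernel of finite length, and so is surjective on $\hh^1$. Thus $\eta\mapsto\delta_\eta(s)$ is surjective, and \eqref{eq:tangent} shows that $\delta_\xi$ is surjective. It follows that $\chi(\mce\otimes\mcj_D)=h^0(\mce\otimes\mcj_D)>0$, a contradiction.
\end{proof}

\begin{proposition}
\label{pr:bundle}
Let $\lambda$ be a $\mathbb Q$-cycle with $|\lambda\cdot D|\le-\frac12D^2$ for all $0<D\le Z$. There is a vector bundle $\mcf$ on $Y$, of some rank $r>0$, such that
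\[
\hh^1(\mcf|_Z)=0=\hh^0(\mcf(Z)|_Z)\quad\text{and}\quad\chi(\mcf|_Z)=r\bigl(\lambda\cdot Z+\tfrac12e(R)\bigr)\,.
\]
One can take $r=2$ if $k$ is infinite and some line bundle has the degrees of $K+2\lambda$.
\end{proposition}

\begin{proof}
Choose $r\ge2$ and a line bundle $\mathcal N$ on $Y$ with the degrees of $r(\frac12K+\lambda)$. Let $\mathcal H$ be a high power of an ample line bundle, and consider extensions
\[
0\longrightarrow(\mathcal H^{-1})^{\oplus(r-1)}\longrightarrow\mcf\longrightarrow\mathcal N\otimes\mathcal H^{r-1}\longrightarrow0\,.
\]
Every extension of this form on $Z$ lifts to $Y$, as $\hh^1$ is right exact. For $0<D\le Z$, Riemann-Roch gives
\[
\chi(\mcf|_D)=r(\lambda\cdot D-\tfrac12D^2)\ge0\quad\text{and}\quad\chi(\mcf(D)|_D)=r(\lambda\cdot D+\tfrac12D^2)\le0\,.
\]

Assume first that $k$ is infinite. We apply Lemma~\ref{le:general} twice; its vanishing hypotheses hold by the choice of $\mathcal H$. As $\mcf(Z)\otimes\mcj_D=\mcf(D)|_D$, a general extension has $\hh^0(\mcf(Z)|_Z)=0$. Next, $Z$ is a Gorenstein curve over $k$ and $\omega_Z\otimes\mcj_D=\omega_D$, so
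\[
\chi(\mcf^\vee\otimes\omega_Z\otimes\mcj_D)=-\chi(\mcf|_D)\le0\,.
\]
The lemma, applied to the dual extension, gives $\hh^0(\mcf^\vee\otimes\omega_Z)=0$ for a general extension. By Serre duality this says $\hh^1(\mcf|_Z)=0$.

Now let $k$ be finite. The two vanishing conditions define an open subscheme of the affine space of extensions on $Z$. It is nonempty, by the case already proved, applied after base change to $R[t]_{\fm[t]}$. So it has a point over a field extension $k'$ of finite degree $s$. The direct image of the corresponding bundle along $Z_{k'}\to Z$ is an extension of $(\mathcal N\otimes\mathcal H^{r-1})^{\oplus s}$ by $(\mathcal H^{-1})^{\oplus(r-1)s}$. Any lift to $Y$ has the required properties, with rank $rs$.
\end{proof}

\subsection*{The numerical criterion}
Set
\[
\tau=\max_{0<D\le Z}\frac{Z\cdot D}{D^2}\,.
\]
Then $\tau\ge1$, with equality if and only if $Z$ is $0$-connected.

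\begin{theorem}
\label{thm:tau}
There is a nonzero maximal Cohen-Macaulay $R$-module $M$ with $\nu_R(M)\ge\frac12(1+1/\tau)\,e_R(M)$.
\end{theorem}

\begin{proof}
Since $Z\cdot D\le0$ for effective $D$, Proposition~\ref{pr:bundle} applies to $\lambda=-Z/2\tau$. Lemma~\ref{le:module} applies to the resulting bundle, with $d=-rZ^2=r\,e(R)$ and $\chi(\mcf|_Z)=\frac12(1+1/\tau)\,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm:numerical}]
If $\tau=1$, the module in Theorem~\ref{thm:tau} is Ulrich. For the claim on its rank, note that $\omega_Y(-Z)$ has the degrees of $K+2\lambda$.

Assume now that $B$ has rational singularities: it is normal, and the map $\pi\colon Y\to B$ satisfies $\mathbf R^1\pi_*\mco_Y=0$. Let $\mcf$ be the strict transform of an Ulrich module, twisted by $\mco_B(-1)$, so that $\mcf|_E$ has no cohomology. In particular $\mcf|_E$ has no nonzero subsheaf of finite length. Hence the torsion-free sheaf $\mcf$ has depth two at closed points, and is reflexive.

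The double dual $\mcv$ of $\pi^*\mcf$ is a vector bundle of rank $r>0$, and $\pi_*\mcv=\mcf$ by reflexivity. Locally on $B$, it is generated by global sections away from finitely many points, so $\mathbf R^1\pi_*\mcv=0$. By the projection formula, $\mcv|_Z$ has no cohomology. Its quotients therefore have nonnegative Euler characteristic, and for $0\le D\le Z$ we get
\[
r\,D\cdot(Z-D)=\chi(\mcv|_D)+\chi(\mcv|_{Z-D})-\chi(\mcv|_Z)\ge0\,.\qedhere
\]
\end{proof}

The rank cannot be lowered to one in general. The $E_8$ singularity is factorial and not regular, so it has no Ulrich module of rank one; its cycle $Z$ is $0$-connected by the next proof.

\begin{proof}[Proof of Theorem~\ref{ithm:bound}]
Replacing $R$ by a quotient $R/\fp$ of dimension two does not increase the multiplicity, so we may assume $R$ is a domain. It suffices to show that $\tau\le m$. If not, some cycle $D$, with $q=-D^2\ge1$, has $-Z\cdot D\ge mq+1$. The Cauchy-Schwarz inequality then gives
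\[
e(R)\ge\frac{(mq+1)^2}q>m^2+2m\,,
\]
contrary to hypothesis.

For optimality we use rings of the kind studied by Yhee; see \cite{Yhee} and \cite[Section~3]{IMWZ}. Let $S=k[[u,v]]$, with maximal ideal $\fn$, and $R=k+\fn^m$. Then $e(R)=e_R(S)=m^2$ and $\nu_R(S)=\binom{m+1}2$. Every maximal Cohen-Macaulay $R$-module is a maximal Cohen-Macaulay $S$-module, and so is a sum of copies of $S$.
\end{proof}

\begin{corollary}
\label{cor:classes}
An excellent local ring $R$ of dimension two, not necessarily a domain, has an Ulrich module in each of the following cases.
\begin{enumerate}
\item The scheme $E$ is reduced at the generic points of its components of dimension one.
\item One has $e(R)\le3$.
\item The ring $R$ is normal and is rational or elliptic, in the sense that $\chi(\mco_D)\ge0$ for all effective cycles $D$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The hypothesis passes to any quotient $R/\fp$ of dimension two, so assume $R$ is a domain. Write $Z=\sum z_iC_i$ and $D=\sum t_iz_iC_i$. Expanding both sides verifies the identity
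\[
D\cdot(Z-D)=\sum_{i<j}(t_i-t_j)^2z_iz_j\,C_i\cdot C_j+\sum_it_i(1-t_i)z_i\,Z\cdot C_i\,.
\]
If $Z\cdot C_i\ne0$, then $C_i$ dominates a component of $E$. At the generic point of that component $B$ is regular and $Y\to B$ is an isomorphism. Thus $z_i=1$, and $t_i\in\{0,1\}$ when $0\le D\le Z$. The second sum therefore vanishes, and $Z$ is $0$-connected.

(2) This is Theorem~\ref{ithm:bound} with $m=1$.

(3) If $\chi(\mco_Z)\le0$, then
\[
D\cdot(Z-D)=\chi(\mco_D)+\chi(\mco_{Z-D})-\chi(\mco_Z)\ge0
\]
and Theorem~\ref{ithm:numerical} applies. Otherwise we claim that $R$ has minimal multiplicity, in which case an Ulrich module exists by \cite{BHU}. The claim is a case of a result of Itoh \cite{Itoh}; here is the argument.

We may assume $k$ is infinite. Let $J$ be a minimal reduction of $\fm$, and set $I_n=\hh^0(\mco_Y(n))$ and $q_n=\length\hh^1(\mco_Y(n))$. Then $I_1=\fm$ and $\chi(\mco_Z)=1+q_1-q_0$. The Koszul sequence on two generators of $J$ gives
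\[
\length(I_{n+1}/JI_n)=q_{n-1}-2q_n+q_{n+1}\quad\text{for }n\ge1\,.
\]
The sequence $q_n$ is eventually constant, by Serre vanishing on $B$ and the Leray spectral sequence. Summing gives $\length(I_2/J\fm)\le q_0-q_1=1-\chi(\mco_Z)\le0$. Hence $\fm^2=J\fm$.
\end{proof}

The hypothesis on $B$ in Theorem~\ref{ithm:numerical} cannot be dropped.

\begin{example}
\label{ex:genus3}
Let $C$ be a smooth complex plane quartic, and $L$ a line bundle of degree two with $\hh^0(L)=0$ and $L^2$ globally generated. The completion $R$ of $S=\bigoplus_n\hh^0(L^n)$ is normal. It is resolved by the total space of $L^{-1}$, on which $Z=2C$ and $C^2=-2$. These data do not depend on $L$, and $Z$ is not $0$-connected.

If $L$ is a theta characteristic, $R$ has no Ulrich module \cite[Section~5]{IMWZ}. Suppose instead that $L$ is general. Then $S_2$ has a basis $x,y$, which generates a reduction of $\fm$. For a general line bundle $F$ of degree two, the maximal Cohen-Macaulay module $M=\bigoplus_n\hh^0(F\otimes L^n)$ has Hilbert series $2t/(1-t)^2$. So $M/(x,y)M$ has Hilbert series $2t(1+t)^2$, and is killed by $S_{\ge3}$ for degree reasons. Thus the completion of $M$ is Ulrich.
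\end{example}

\section{Modules of finite projective dimension}
\label{se:length}
In this section we apply Proposition~\ref{pr:bundle} to the Length Conjecture of \cite{IMW22}. Let $F$ be a finite free complex with homology of finite length, $\chi(F)$ its Euler characteristic, and $\chi_\infty(F)$ its Dutta multiplicity. We use the following facts from \cite[Proposition~3.7]{Kurano}; see also \cite[Sections~5 and 6]{IMW25}. Over a complete domain of dimension two, $\chi(F\otimes N)=\rank(N)\chi(F)$ for each finitely generated module $N$. For general $R$ of dimension two,
\begin{equation}
\label{eq:dutta}
\chi_\infty(F)=\sum_{\dim\widehat R/\fp=2}\length(\widehat R_\fp)\,\chi(F\otimes_R\widehat R/\fp)\,,
\end{equation}
and this equals $\chi(F)$ when $\widehat R$ is equidimensional.

\begin{theorem}
\label{thm:length}
Let $R$ be any local ring of dimension two, and $0\to F_2\to F_1\to F_0\to0$ a nonzero minimal finite free complex with homology of finite length. With $\beta_i=\rank F_i$, one has
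\[
\chi_\infty(F)\ge e(R)\,\frac{\beta_1}2\max\left\{\frac{\beta_0}{\beta_2},\frac{\beta_2}{\beta_0}\right\}\ge e(R)\max\left\{\beta_0,\frac{\beta_1}2,\beta_2\right\}.
\]
\end{theorem}

The bound by the last expression is proved in \cite[Theorem~6.9]{IMW25} when the connected components of $E$ of dimension one are geometrically reduced. For complete domains of characteristic $p>0$, the inequality $\chi_\infty(F)\ge e(R)$ is proved in every dimension in \cite{OAI}, and the main estimate there gives $\chi_\infty(F)\ge e(R)\beta_0$ as well. That paper also uses the device, employed below, of adjoining roots. The first inequality above is an equality for the resolution of $k[[u,v]]/(u,v)^n$, for every $n$.

\begin{proof}
One has $\beta_1=\beta_0+\beta_2$, and $\beta_0,\beta_2>0$ by the principal ideal theorem. This gives the second inequality. By \eqref{eq:dutta} and the associativity formula for multiplicities, we may assume $R$ is a complete domain.

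Set $q=\beta_2$, and let $S$ be a domain obtained by adjoining to $R$ a $q$th root of each member of a finite generating set of $\fm$. It is a complete local ring with residue field $k$, and the roots generate its maximal ideal $\fn$. The ideal $\fm S$ is a reduction of $\fn^q$. Proposition~\ref{pr:bundle} for $S$, with $\lambda=0$, and Lemma~\ref{le:module} give a maximal Cohen-Macaulay module $M$ with a filtration such that
\[
\fm M_n\subseteq M_{n+q},\qquad\length(M/M_n)=\tfrac12dn^2,\qquad e_R(M)=q^2d>0\,.
\]
By the acyclicity lemma, $F\otimes_RM$ has homology only in degree zero. Since $F$ is minimal, $\hh_0(F\otimes_RM)$ maps onto the cokernel of
\[
F_1\otimes M/M_{\beta_0}\longrightarrow F_0\otimes M/M_{\beta_1}\,.
\]
As $\rank_RM=q^2d/e(R)$, we obtain
\[
\frac{\beta_2^2\,d}{e(R)}\,\chi(F)=\length\hh_0(F\otimes_RM)\ge\frac d2(\beta_0\beta_1^2-\beta_1\beta_0^2)=\frac d2\beta_0\beta_1\beta_2\,.
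\]
Thus $\chi(F)\ge e(R)\beta_0\beta_1/2\beta_2$.

It remains to apply this to the dual complex $F^*$, placed in degrees $0,1,2$, and to check that $\chi(F^*)=\chi(F)$. Let $A\subseteq R$ be a regular subring with residue field $k$ over which $R$ is finite. The complexes $F^*\otimes_RM$ and $F\otimes_R\operatorname{Hom}_A(M,A)$ are dual free resolutions of $A$-modules of finite length, so they have the same Euler characteristic. The $R$-modules $M$ and $\operatorname{Hom}_A(M,A)$ have the same rank, and the equality follows.
\end{proof}

\begin{corollary}
Over any local ring $R$ of dimension two, a nonzero module $N$ of finite length and finite projective dimension, with Betti numbers $\beta_i$, satisfies
\[
\length N\ge e(R)\,\frac{\beta_1}2\max\left\{\frac{\beta_0}{\beta_2},\frac{\beta_2}{\beta_0}\right\}\ge e(R)\,.
\]
\end{corollary}

\begin{proof}
The ring is Cohen-Macaulay by the intersection theorem, so the minimal resolution $F$ of $N$ has length two and $\chi_\infty(F)=\length N$.
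\end{proof}

\section{Undecidability in the general case}
\label{se:undecidable}
In this section $k$ is algebraically closed of characteristic zero. We derive Theorem~\ref{ithm:undecidable} from the following result.

\begin{theorem}
\label{thm:universal}
Let $\Lambda$ be a finitely presented associative unital $k$-algebra. There is a finitely generated positively graded $k$-algebra of dimension two whose completion has an Ulrich module if and only if $\Lambda$ has a nonzero finite dimensional module. It can be chosen to be a domain, or to be reduced and Cohen-Macaulay. For $k=\overline{\mathbb Q}$ it can be computed from a presentation of $\Lambda$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{ithm:undecidable}]
Bridson and Wilton \cite{BW} prove that no algorithm decides whether a finitely presented group $G$ has a nontrivial finite quotient. Let $g_1,\dots,g_s$ be the generators of $G$. Form $\Lambda$ by adjoining to $kG$ noncommuting variables $u_1,\dots,u_s$, subject to $\sum u_i(g_i-1)=1$. A nontrivial irreducible representation of a finite quotient of $G$ has no invariant vectors, so it extends to a $\Lambda$-module. Conversely, a nonzero finite dimensional $\Lambda$-module gives a nontrivial linear quotient of $G$, and this is residually finite by Malcev's theorem. Now apply Theorem~\ref{thm:universal}.
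\end{proof}

\subsection*{Idempotents}
The first step expresses the relations of $\Lambda$ as linear relations among idempotents. Encodings of this kind are familiar from nonlocal games \cite{Slofstra}, and the computation below is of the type used by Jacobson and Rickart \cite{JR} for Jordan homomorphisms.

After adding generators, we may present $\Lambda$ by a finite set of generators containing $1$, with linear relations and relations of the form $ab=c$. We include the relations $1a=a$ and $a1=a$. Let $U$ be the vector space spanned by the generators modulo the linear relations, and write $\ve_{ij}$ for the $3\times3$ matrix units. Let $\mcp$ be the following finite family of matrices with entries in $U$, where $a$ runs over the generators:
\begin{enumerate}
\item[(i)] $\ve_{ii}$, \ $\ve_{ii}\pm a\ve_{ij}$, and $\ve_{jj}\pm a\ve_{ij}$, for $i\ne j$;
\item[(ii)] $\frac12(\ve_{ii}+\ve_{ij}+\ve_{ji}+\ve_{jj})$, for $(i,j)=(1,2),(2,3)$;
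\item[(iii)] $\ve_{22}+a\ve_{12}+b\ve_{23}+c\ve_{13}$, for each relation $ab=c$;
\item[(iv)] $\ve_{22}+a\ve_{12}+\ve_{32}$ and $\ve_{22}+\ve_{21}+a\ve_{23}$.
\end{enumerate}
Over $\Lambda$, each is conjugate to a rank one idempotent with entries in $k$, by an explicit product of elementary matrices. For example, in (iii) one conjugates $\ve_{22}$ by $(1+a\ve_{12})(1-b\ve_{23})$.

\begin{lemma}
\label{le:idempotents}
Let $H\ne0$ be a finite dimensional vector space and $\phi$ a linear map from the span of $\mcp$ to $\operatorname{End}_k(H)$. If $\phi(1)=1$ and $\phi(p)$ is idempotent for all $p\in\mcp$, then $\Lambda$ has a nonzero finite dimensional module.
\end{lemma}

\begin{proof}
The idempotents $e_i=\phi(\ve_{ii})$ have sum $1$, so they are orthogonal. We write operators in block form with respect to $H=H_1\oplus H_2\oplus H_3$, where $H_i=e_iH$. By (i), the operator $u=\phi(a\ve_{ij})$ satisfies
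\[
u^2=0\quad\text{and}\quad e_iu+ue_i=u=e_ju+ue_j\,.
\]
So only its blocks $(i,j)$ and $(j,i)$ can be nonzero. By (ii), the square of $\phi(\ve_{ij}+\ve_{ji})$ is $e_i+e_j$ for $(i,j)=(1,2),(2,3)$. We may therefore identify $H_1,H_2,H_3$ so that the off-diagonal blocks just named of these two operators are identity maps.

Since $\phi(\ve_{21})^2=0$ and $e_1+e_2\ne0$, we have $\phi(\ve_{12})\ne0$. The transpose of $\phi$ satisfies the same hypotheses, so we may assume that the $(1,2)$ block of $\phi(\ve_{12})$ is nonzero.

Let $\alpha_{ij}(a)$ be the $(i,j)$ block of $\phi(a\ve_{ij})$. Comparing the $(1,3)$ blocks of $\phi(p)^2$ and $\phi(p)$ for $p$ in (iii) and (iv) gives
\[
\alpha_{12}(a)\alpha_{23}(b)=\alpha_{13}(c),\quad\alpha_{12}(a)(1-\alpha_{23}(1))=0,\quad(1-\alpha_{12}(1))\alpha_{23}(a)=0\,.
\]
The relations $a1=a$ and $1a=a$ now show that $\alpha_{12}=\alpha_{13}=\alpha_{23}$. This common map $\alpha$ is linear on $U$ and respects the relations $ab=c$. Hence the image of the nonzero idempotent $\alpha(1)$ is a $\Lambda$-module.
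\end{proof}

\subsection*{A domain}
Choose distinct elements $c_p\in k$ for $p\in\mcp$, and a polynomial $h(t)$ that vanishes at all of them and has degree prime to $3$. Then $z^3-z-h(t)$ is irreducible; let $\zeta_0(t)$ be its companion matrix. The matrix $1-\zeta_0(c_p)^2$ is an idempotent of rank one. So it is conjugate to $p$ by a product $g_p$ of elementary matrices over $\Lambda$.

In each factor of $g_p$, multiply the off-diagonal entry by the Lagrange polynomial that is $1$ at $c_p$ and $0$ at the other chosen points. The product of all the resulting factors is a matrix $g(t)$ over $\Lambda[t]$ with $g(c_p)=g_p$. Then $\zeta=g\zeta_0g^{-1}$ satisfies
\begin{equation}
\label{eq:zeta}
\zeta^3-\zeta=h(t)\quad\text{and}\quad1-\zeta(c_p)^2=p\quad\text{for }p\in\mcp\,.
\end{equation}
Counting elementary factors gives an integer $d\ge\deg h$ that bounds the degree of $\zeta$. Set $N=2d+1$ and $A=k[x,y]$, and consider the graded domain
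\[
S=A[z]/(z^3-y^{2d}z-y^{3d}h(x/y)),\qquad\deg x=\deg y=1,\quad\deg z=d\,.
\]

Let $\gamma$ be a linear relation $\gamma_0\cdot1+\sum_p\gamma_p\,p=0$ among matrices over $U$. There is a unique $f_\gamma\in A_{2d}$ such that, for every $f\in A_{2d}$, the coefficient of $(xy)^{2d}$ in $f_\gamma f$ is $\sum_p\gamma_pf(c_p,1)$. Let $W\subseteq S_{4d}$ be the space of the elements
\[
w_\gamma=\gamma_0(xy)^{2d}+f_\gamma\cdot(y^{2d}-z^2)\,,
\]
and set
\[
T=k\oplus(kx^N+ky^N)\oplus W\oplus S_{>4d}\,.
\]
Since $2N>4d$, this is a subring of $S$. It has finite codimension, so it is finitely generated.

\begin{proposition}
\label{pr:domain}
Let $T^\circ\subseteq T$ be a graded subring of finite codimension that agrees with $T$ in degrees at most $4d+1$. Its completion $R$ has an Ulrich module if and only if $\Lambda$ has a nonzero finite dimensional module.
\end{proposition}

\begin{proof}
Forms of degree at least $N$ in $S$ are integral over $(x^N,y^N)S$, so $J=(x^N,y^N)$ is a reduction of the maximal ideal $\fm$ of $R$. The ideal $JA$ contains every monomial of degree at least $4d$ other than $(xy)^{2d}$.

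Let $H_0\ne0$ be a finite dimensional $\Lambda$-module. Make $M=A\otimes_kH_0^3$ a graded $S$-module by letting $z$ act as $y^d\zeta(x/y)$. Then $S_{>4d}M\subseteq JM$. By \eqref{eq:zeta}, the coefficient of $(xy)^{2d}$ in the matrix of $w_\gamma$ is $\gamma_0+\sum\gamma_pp=0$. So $WM\subseteq JM$, and the completion of $M$ is an Ulrich $R$-module.

Conversely, let $M$ be an Ulrich $R$-module. It is a maximal Cohen-Macaulay $\widehat S$-module, and so has the form $k[[x,y]]\otimes_kH$ with $H\ne0$. The entries of the matrix of $z$ lie in $(x,y)^d$. Indeed, for $i+j<d$ the element $x^{2d-i}y^{2d-j}z$ lies in $A\cdot S_{4d+1}$, and so maps $M$ into $JM$; this forces the coefficient of $x^iy^j$ to vanish.

Let $\zeta'(t)$ be the part of degree $d$ of the matrix of $z$, evaluated at $(x,y)=(t,1)$. The equation of $S$ gives $\zeta'^3-\zeta'=h(t)$, so $1-\zeta'(c_p)^2$ is idempotent. The inclusion $w_\gamma M\subseteq JM$ says that
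\[
\gamma_0+\sum_p\gamma_p\bigl(1-\zeta'(c_p)^2\bigr)=0\,.
\]
Hence $\phi(p)=1-\zeta'(c_p)^2$ defines a linear map with $\phi(1)=1$. Lemma~\ref{le:idempotents} applies.
\end{proof}

\subsection*{A Cohen-Macaulay ring}
We now attach a second component that makes the ring Cohen-Macaulay but lies in the support of no Ulrich module. The obstruction on that component is a quantitative version of \cite[Theorem~3.1]{IMWZ}.

Let $Q$ be the graded polynomial ring on a basis of $T_N\oplus T_{4d}\oplus T_{4d+1}$ and on two further variables $u,v$, of degrees $N$ and $N+1$. Write $x_0,x_1$ for the variables corresponding to $x^N,y^N$. Sending $u,v$ to zero gives a map $Q\to T$ that is onto in degrees at most $4d+1$.

Choose a finite set $\Gamma\subset\proj S$ of points with $y\ne0$ on which no nonzero form of degree at most $4d+1$ vanishes identically. Evaluation gives a graded map $S\to k[t]^\Gamma$ with $y\mapsto t$. Let $\bbp^\circ\subset\proj Q$ be the open set where $(x_0,x_1)\ne0$ and some variable of degree $4d+1$ is nonzero. Its complement has codimension two. As $N$ and $4d+1$ are coprime, $\bbp^\circ$ is smooth, $\mco(1)$ is invertible on it, and $\Gamma$ embeds in it.

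Cut out a curve $C\supseteq\Gamma$ by general forms of a large and sufficiently divisible degree, and let $S'$ be its coordinate ring, a complete intersection. By Bertini's theorem we may assume that:
\begin{enumerate}
\item $C$ is smooth and irreducible, lies in $\bbp^\circ$, and is not contained in $\{uv=0\}$;
\item the map $(x_0:x_1:u)$ is birational from $C$ onto its image in $\bbp^2$;
\item $L=\mco_C(1)$ has degree greater than $|\Gamma|$.
\end{enumerate}
For (2), one imposes that $C$ meet the closure of a general fiber of this map, which has codimension two, in a single reduced point. These conditions can be tested, so over $\overline{\mathbb Q}$ a search finds such a curve. The ring $S'$ is the section ring of $L$. Set
\[
T'=S\times_{k[t]^\Gamma}S'\,.
\]
This ring is reduced and finite over $k[x_0,x_1]$. It is the kernel of a map from a module of depth two to one of depth one, so it is Cohen-Macaulay. Its images in $S$ and in $S'$ have finite codimension. By the choice of $\Gamma$, its image $T^\circ$ in $S$ is as in Proposition~\ref{pr:domain}.

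\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The domain is $T$, by Proposition~\ref{pr:domain}. For the Cohen-Macaulay case let $R$ be the completion of $T'$. It suffices to show that an Ulrich $R$-module $M$ has rank $r=0$ on the component defined by $S'$. For then, as $R$ is reduced, $M$ is an Ulrich module over the completion of $T^\circ$.

Suppose $r>0$. Let $Y$ be the resolution of $\spec\widehat{S'}$ given by the total space of $L^{-1}$, with zero section $C$. Then $\fm\mco_Y=\mco_Y(-NC)$, so there is a finite map $\pi\colon Y\to B$ onto a component $B'$ of the blowup of $R$. The map $Y\to B'$ is an isomorphism away from finitely many closed points. At the generic point of $C$ this holds because $x_1/x_0$ and $u/x_0$ generate the residue field and $v/x_0$ is a uniformizer.

Let $\mcf$ be the strict transform of $M$, twisted by $\mco_B(-1)$. Then $\mcf|_E$ has no cohomology, and $\mcf$ has depth two at closed points. The subsheaf $\mathcal Hom(\mco_{B'},\mcf)$ also has depth two, so it is $\pi_*\mcv_1$ for a vector bundle $\mcv_1$ of rank $r$ on $Y$. There is a natural inclusion of $\mcv_1$ in the double dual $\mcv_2$ of $\pi^*\mcf$.

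If $f\in S'$ vanishes on $\Gamma$, then $(0,f)\in T'$ annihilates the ideal of $B'$. Thus $\mcv_2/\mcv_1$ is killed by every such $f$, and at the generic point of $C$ by the unit $u/x_0$. So in codimension one it is supported on the lines over $\Gamma$, and has length at most $r$ along each. This gives
\[
\chi(\mcv_1|_C)\ge\chi(\mcv_2|_C)-r|\Gamma|\,.
\]

The map $\mcf|_E\to\pi_*(\mcv_2|_C)$ has cokernel of finite length, so $\hh^1(\mcv_2|_C)=0$. On the other hand, $\mcf/\pi_*\mcv_1$ embeds locally in a sum of copies of $\mcf$, so $\pi_*(\mcv_1|_{NC})$ embeds in $\mcf|_E$. Its subsheaf $\pi_*(\mcv_1|_C\otimes L^{N-1})$ therefore has no sections. We conclude that
\[
0\ge\chi(\mcv_1|_C)+r(N-1)\deg L\ge r\bigl((N-1)\deg L-|\Gamma|\bigr)>0\,,
\]
a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

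\bibitem{BHU}
J.~P. Brennan, J.~Herzog, and B.~Ulrich, \emph{Maximally generated Cohen-Macaulay modules}, Math. Scand. \textbf{61} (1987), 181--203.

\bibitem{BW}
M.~R. Bridson and H.~Wilton, \emph{The triviality problem for profinite completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem{DW}
H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{Faltings}
G.~Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. \textbf{2} (1993), 507--568.

\bibitem{EGA3}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem{Itoh}
S.~Itoh, \emph{Coefficients of normal Hilbert polynomials}, J. Algebra \textbf{150} (1992), 101--117.

\bibitem{IMW22}
S.~B. Iyengar, L.~Ma, and M.~E. Walker, \emph{Multiplicities and Betti numbers in local algebra via lim Ulrich points}, Algebra Number Theory \textbf{16} (2022), 1213--1257.

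\bibitem{IMW25}
S.~B. Iyengar, L.~Ma, and M.~E. Walker, \emph{Ulrich modules over local rings of dimension two}, arXiv:2510.02698.

\bibitem{IMWZ}
S.~B. Iyengar, L.~Ma, M.~E. Walker, and Z.~Zhuang, \emph{Non-existence of Ulrich modules over Cohen-Macaulay local rings}, arXiv:2403.15566.

\bibitem{JR}
N.~Jacobson and C.~E. Rickart, \emph{Jordan homomorphisms of rings}, Trans. Amer. Math. Soc. \textbf{69} (1950), 479--502.

\bibitem{King}
A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{Kurano}
K.~Kurano, \emph{Numerical equivalence defined on Chow groups of Noetherian local rings}, Invent. Math. \textbf{157} (2004), 575--619.

\bibitem{Lipman69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

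\bibitem{Lipman78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem{NN}
J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities I. Generalities and examples}, arXiv:1809.03737.

\bibitem{OAI}
OpenAI, \emph{Lech's multiplicity conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Slofstra}
W.~Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi \textbf{7} (2019), e1.

\bibitem{Yhee}
F.~C. Yhee, \emph{Ulrich modules and weakly lim Ulrich sequences do not exist}, 2023.

\end{thebibliography}

\end{document}
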